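\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,xspace,eurosym,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\DG}{\textsc{EF1-DG}\xspace}
\newcommand{\DGN}{\textsc{EF1-DG~(\#)}\xspace}
\newcommand{\DGW}{\textsc{EF1-DG~(\euro)}\xspace}
\newcommand{\IS}{\textsc{Independent Set}\xspace}
\newcommand{\kp}{k^+}
\newcommand{\lp}{\ell^+}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\title{Tight Bounds for Keeping Few Goods When Donating for EF1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an allocation of indivisible resources to agents with additive valuations, can we donate some of the resources so that the rest is envy-free up to one good (EF1) and contains at least $\kp$ resources, or has welfare at least $\lp$? Boehmer, Bredereck, Heeger, Knop, and Luo proved both problems W[1]-hard for these parameters and asked whether they are in XP or para-NP-hard. We show that both are in XP, even for binary-encoded valuations, and we determine the degree of the polynomial. Under the Exponential Time Hypothesis, the best possible degree is $2^{2^{\Theta(\kp)}}$ for the number of remaining resources and $2^{\Theta((\lp)^2\log\lp)}$ for their welfare. These bounds rest on an unconditional structural result: the largest inclusion-minimal EF1 allocation with at least $k$ resources has $2^{2^{\Theta(k)}}$ resources.
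\end{abstract}

\section{Introduction}

Noor looks after a school library that is about to give most of its books to charity. At least three books should stay with the pupils who borrowed them. Ida and Jon hold two books each, and each of them likes every book of the other twice as much as a book of their own. So far, neither complains: if Ida ignores one of Jon's books, then the other one is worth exactly as much to her as her two, and the same goes for Jon. But whichever single book Noor takes away, its former holder is envious even after ignoring one book. To keep three books without a quarrel, Noor has to keep all four.

Noor's trouble is that envy-freeness up to one good (EF1) is not preserved when resources are donated. A modest demand on what remains may force us to keep much more than we asked for. How much more? The question matters for algorithms. If the excess is bounded in terms of the demand, then we can search through all small sets of resources. If it is not, then even a constant demand might make the problem NP-hard. We show that the excess is bounded, that it can be doubly exponential, and that exhaustive search is essentially the best one can do.

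\subsection{Related Work}

Boehmer et al.~\cite{BBHKL} introduced the problem of reaching envy-freeness (EF) or EF1 by donating goods and classified its complexity for many parameters. Two of them are the number $\kp$ and the welfare $\lp$ of the remaining resources. For EF, they showed NP-hardness already for $\kp=1$ and for $\lp=1$. For EF1, they showed W[1]-hardness for both parameters. They also gave an $\Oh((\lp)^6+|\I|)$-time algorithm for identical valuations and fixed-parameter algorithms for the case that the initial bundles are small as well. For general instances, they left open whether the EF1 problems are in XP or para-NP-hard, and also their complexity when the number of agents is added to the parameter~\cite[Section~4.4]{BBHKL}. We know of no later progress on these questions.

Deleting resources to achieve fairness was considered earlier for ordinal preferences by Aziz et al.~\cite{ASW} and Dorn et al.~\cite{DHS}. More recent papers repair a given allocation by adding goods~\cite{BBDJK,Lin}, exchanging goods~\cite{YIKS}, or reallocating goods~\cite{BDIJPS}.

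Our upper bound combines Carath\'eodory's theorem, rounding of polytope vertices in the style of Beck and Fiala~\cite{BF}, and Dirichlet's pigeonhole argument for simultaneous approximation. A related use of the pigeonhole principle to find small sub-solutions of integer programs appears in the work of Eisenbrand and Weismantel~\cite{EW}. Doubly exponential growth is known from lattice polytopes with few interior points~\cite{LZ}. In our lower bounds, we reuse the edge agents of Boehmer et al.~\cite{BBHKL}. We also use Hadamard matrices, which Manurangsi and Suksompong~\cite{MS} applied to fair division among groups, and a volume argument of Minkowski--Hlawka type.

\begin{table}[t]
\caption{Overview of our results. The degree is the exponent of $|\I|$ in the running time. The algorithms work for binary valuations. The lower bounds hold for unary valuations, and those on the degree assume the ETH.}
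\label{tab}
\centering
\begin{tabular}{l|l|l}
 & \DGN, $k=\kp$ & \DGW, $\ell=\lp$\\ \midrule
Known~\cite{BBHKL} & W[1]-h., XP open & W[1]-h., XP open\\ \midrule
Degree, upper bound & $2^{\Oh(2^k k^2\log k)}$ (Th.~\ref{thm:xp}) & $2^{\Oh(\ell^2\log\ell)}$ (Th.~\ref{thm:xp})\\
Degree, lower bound & $2^{\Omega(2^{k/2})}$ (Th.~\ref{thm:number}) & $2^{\Omega(\ell^2\log\ell)}$ (Th.~\ref{thm:welfare})\\ \midrule
Combined with $n$ & W[1]-h. (Pr.~\ref{pr:hard}) & FPT (Pr.~\ref{pr:fpt})
\end{tabular}
\end{table}

\subsection{Our Contributions}

We study \textsc{EF1 by Donating Goods} (\DG), its number variant \DGN, and its welfare variant \DGW. Table~\ref{tab} lists our results.

In Section~\ref{sec:alg}, we prove that every EF1 allocation with at least $k$ resources contains an EF1 sub-allocation with at least $k$ and at most $2^{2^{\Oh(k)}}$ resources. It follows that \DGN is in XP for $\kp$ and that \DGW is in XP for $\lp$, with no assumption on the valuations or the initial allocation. This answers the question of Boehmer et al. In Section~\ref{sec:lower}, we construct instances in which all solutions are large and derive lower bounds under the Exponential Time Hypothesis (ETH). In Section~\ref{sec:agents}, we add the number $n$ of agents to the parameter. We highlight three findings:
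\begin{itemize}
\item The doubly exponential degree for $\kp$ is unavoidable. Although \DGN is polynomial-time solvable for each constant $\kp$, it is NP-hard for $\kp=\Oh(\log\log m)$, where $m$ is the number of resources.
\item Welfare is the more powerful parameter. The degree for $\lp$ is only singly exponential, and $n+\lp$ yields fixed-parameter tractability whereas $n+\kp$ does not, unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item For these parameters, EF1 is easier than EF under general valuations. Under 0/1-valuations it is the other way around~\cite{BBHKL}. Boehmer et al.\ pointed out that an XP algorithm would have this surprising consequence.
\end{itemize}

\section{Preliminaries}

\paragraph{Resource Allocation.}
There are $n$ agents and $m$ resources. Agent $a$ has a value $u_a(r)\in\mathbb{N}_0$ for each resource $r$, and $u_a(S)=\sum_{r\in S}u_a(r)$ for a set $S$. Valuations are \emph{binary} or \emph{unary} according to how these numbers are encoded. We write
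\[
u_a^{\max}(S):=\max_{r\in S}u_a(r)\qquad\text{and}\qquad u_a^-(S):=u_a(S)-u_a^{\max}(S),
\]
where both are zero for $S=\emptyset$. An \emph{allocation} $\pi$ gives pairwise disjoint \emph{bundles} $\pi(a)$ to the agents. The \emph{utility} of $a$ is $u_a(\pi(a))$, and the \emph{welfare} of $\pi$ is the sum of all utilities. Agent $a$ \emph{envies $a'$ up to one good} if $u_a(\pi(a))<u_a^-(\pi(a'))$, and $\pi$ is \emph{EF1} if this never happens. A \emph{sub-allocation} of $\pi$ is an allocation $\pi'$ with $\pi'(a)\subseteq\pi(a)$ for all $a$.

Multiplying the valuation of an agent by a positive number does not affect EF1, so we use non-integral values where convenient. The function $u_a^-$ is monotone and vanishes on sets with at most one resource. This gives the following.

\begin{observation}\label{obs}
Let $\pi$ be EF1. Deleting a resource that its holder values as zero preserves EF1. An agent with utility zero in $\pi$ envies nobody up to one good in any sub-allocation of $\pi$.
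\end{observation}

\paragraph{EF1 by Donating Goods.}
We state the problem of Boehmer et al.~\cite{BBHKL} in terms of what remains.
\begin{center}
\begin{minipage}{0.95\linewidth}
\textsc{EF1 by Donating Goods} (\DG)\\
\textbf{Input:} Agents, resources, valuations, an initial allocation $\pi$, and integers $\kp$ and $\lp$.\\
\textbf{Question:} Does $\pi$ have an EF1 sub-allocation with at least $\kp$ resources and welfare at least $\lp$?
\end{minipage}
\end{center}
Such a sub-allocation is a \emph{solution}, and $|\I|$ is the size of the instance. \DGN is the case $\lp=0$, and \DGW is the case $\kp=0$. An EF1 allocation with at least $k$ resources is \emph{$k$-minimal} if none of its proper sub-allocations is EF1 and has at least $k$ resources.

\paragraph{Auxiliary Problems.}
\IS asks whether a graph $G$ has $h$ pairwise non-adjacent vertices. It is NP-hard and, unless the ETH fails, has no $f(h)\cdot|G|^{o(h)}$-time algorithm for any computable $f$~\cite{CHKX}. \textsc{Multidimensional Relaxed Subset Sum} (MRSS) asks, given vectors $s_1,\dots,s_\nu,\tau\in\mathbb{N}_0^\delta$ and an integer $h$, whether the sum of at most $h$ of the vectors $s_i$ is at least $\tau$ in every coordinate. It is W[1]-hard for $\delta+h$ even with unary numbers~\cite{GKO}.

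\section{Algorithms}\label{sec:alg}

In this section, we bound the size of $k$-minimal allocations. The plan is to scale all bundles of a large EF1 allocation down by a common factor. Ignoring one good gives each agent some slack, and we choose the factor so that the rounding errors fit into this slack. We first treat a single bundle (Section~\ref{sub:one}) and then all bundles together (Section~\ref{sub:all}).

\subsection{Scaling Down One Bundle}\label{sub:one}

The next lemma says that a large bundle behaves like a mixture of $k$ types of resources, where type $s$ occurs with frequency $\lambda_s$ and is worth $v_s$ to the holder. We can scale the bundle down by a factor of $t/N$ whenever all numbers $t\lambda_s$ are close to integers.

\begin{lemma}\label{lem:sample}
Let $p<k$, $T\ge 2048k^3$, $\Gamma:=(50k^2\ln T)^k$, and $N\ge192\,\Gamma T^3$. Let $u_1,\dots,u_p$ be non-negative real additive valuations, let $j\in[p]$, and let $B$ be a set of at most $N$ resources with $u_j(B)=N$, $u_j^{\max}(B)\le2T$, and $u_i^-(B)\le N$ for all $i\ne j$. Then there are $\lambda_1,\dots,\lambda_k\ge0$ and $v_1,\dots,v_k\in[0,u_j^{\max}(B)]$ with the following property. For all $t\in[0,T]$ and $y\in\mathbb{Z}^k$ with $|y_s-t\lambda_s|\le\frac1{4k}$ for all $s$, there is a set $S\subseteq B$ with $|S|\le t+1$ and
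\begin{align}
u_j(S)&\ge t-\tfrac1{16}+\textstyle\sum_s v_s(y_s-t\lambda_s),\label{eq:own}\\
u_i^-(S)&\le t+\tfrac1{16}-\tfrac12u_i^{\max}(S)\qquad\text{for all }i\ne j.\label{eq:other}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: Classes.}
For each $i\ne j$, discard a resource of $B$ that maximizes $u_i$. The rest is worth at most $N$ under each such $u_i$. Next, discard all resources with $u_i(r)>W:=64kT^2$ for some $i\ne j$. There are at most $kN/W$ of them.

Let $\eta:=1/(8k^2)$. Cut $[0,W]$ into intervals at the points $(1+\eta)^z\eta/4$ for $z\in\mathbb{N}_0$. As $4W/\eta\le T^3$ and $\ln(1+\eta)\ge\eta/2$, there are at most $2+48k^2\ln T\le50k^2\ln T$ intervals. Put two resources into the same \emph{class} if, for each $i\ne j$, their values under $u_i$ lie in the same interval. There are at most $\Gamma$ classes, and resources $r,r'$ of the same class satisfy
\begin{equation}\label{eq:class}
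u_i(r)\le u_i(r')+\eta\bigl(u_i(r')+\tfrac14\bigr)\qquad\text{for all }i\ne j.
\end{equation}
Discard all classes with fewer than $T+1$ resources, and let $B'$ be what is left. We have discarded at most $k+kN/W+\Gamma(T+1)\le N/(64T^2)+3\Gamma T$ resources, each worth at most $2T$ under $u_j$. By the bound on $N$, we get $u_j(B')\ge N-N/(16T)$.

\textbf{Step 2: Frequencies.}
For a set $C$, let $\mathbf{u}(C):=(|C|,u_1(C),\dots,u_p(C))\in\mathbb{R}^{p+1}$. The vector $\mathbf{u}(B')/N$ is a non-negative combination of the mean vectors $\mathbf{u}(C)/|C|$ of the remaining classes. By Carath\'eodory's theorem for cones, $p+1\le k$ distinct classes $C_s$ suffice, say with coefficients $\lambda_s$. Let $m_{s,i}:=u_i(C_s)/|C_s|$ and $v_s:=m_{s,j}$. For unused indices $s\in[k]$, let all these numbers be zero. Then
\[
\sum_s\lambda_s\le1,\qquad\sum_s\lambda_sv_s\ge1-\frac1{16T},\qquad\sum_s\lambda_sm_{s,i}\le1\quad\text{for all }i\ne j.
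\]

\textbf{Step 3: Rounding.}
Fix $t$ and $y$. We have $0\le y_s\le T+1$, and $y_s=0$ for unused indices. For each $s$ with $y_s\ge1$, consider the polytope of all $x\in[0,1]^{C_s}$ with $\sum_rx_r=y_s$ and $\sum_rx_ru_i(r)=y_sm_{s,i}$ for all $i\in[p]$. It contains the constant vector $y_s/|C_s|$, so it has a vertex. A vertex has at most $p+1\le k$ fractional coordinates, and their sum is an integer $z$. Among these coordinates, round up $z$ with the largest values under $u_j$ and round down the others. This selects a set $S_s\subseteq C_s$ of $y_s$ resources with $u_j(S_s)\ge y_sv_s$. Let $S$ be the union of the sets $S_s$. Then $|S|=\sum_sy_s\le t+1$, and \eqref{eq:own} follows from $t\le T$.

Now let $i\ne j$ and $M:=u_i^{\max}(S)$. If $y_s\ge1$, then $C_s$ contains a resource worth at most $M$ under $u_i$. By \eqref{eq:class}, the values of $u_i$ on $C_s$ differ by at most $\Delta:=\eta(M+\frac14)$, and $m_{s,i}\le M+\Delta$. The rounding changed at most $k$ coordinates and preserved their sum, so
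\[
u_i(S_s)\le y_sm_{s,i}+k\Delta\le t\lambda_sm_{s,i}+\frac{M+\Delta}{4k}+k\Delta.
\]
Summing over $s$ gives $u_i(S)\le t+M/4+(k^2+\frac14)\Delta\le t+M/2+\frac1{16}$. Subtracting $M$ gives \eqref{eq:other}.
\end{proof}

\subsection{Small Solutions}\label{sub:all}

It remains to find one scale $t$ that suits all bundles. The difficulty is the error term in \eqref{eq:own}: an agent whose own resources are very valuable needs a very precise approximation, and this makes $t$ large. On the other hand, an agent holding a resource worth more than $t+1$ is content with this resource alone. We therefore add the agents one by one until all others are content with a single resource. Each added agent roughly squares the bound on $t$.

\begin{theorem}\label{thm:small}
For $k\ge2$, every $k$-minimal allocation has at most $2^{\Oh(2^kk^2\log k)}$ resources. If no agent values a resource in its own bundle above $U$, then the bound improves to $2^{\Oh(k^2\log k+k\log U)}$.
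\end{theorem}

\begin{proof}
Let $\pi$ be $k$-minimal. If $k$ agents hold resources, then letting each of them keep one resource is EF1, so $\pi$ has exactly $k$ resources. Otherwise $\pi$ has fewer than $kN$ resources, where $N$ is the size of a largest bundle. We bound $N$.

Let $a_1,\dots,a_p$ with $p<k$ be the agents with positive utility, and let $B_i:=\pi(a_i)$. By Observation~\ref{obs}, we need not check the envy of any other agent. Scale the valuation $u_i$ of $a_i$ so that $u_i(B_i)=N$. Then $u_i^-(B)\le N$ for every bundle $B$ of $\pi$. Let $K_i:=u_i^{\max}(B_i)\ge1$, and number the agents so that $K_1\le\dots\le K_p$.

\medskip\noindent\textbf{Case 1: $K_i\ge2k^2$ for all $i\in[p]$.}
Suppose that $N\ge4k$, and let $a^*$ hold a largest bundle $B$. Each $a_i\ne a^*$ values at most $N/(2k)+1$ resources of $B$ above $2k$. Hence at least $N/2-k\ge k$ resources of $B$ are worth at most $2k$ to all these agents. Let $a^*$ keep $k$ of them, let each $a_i\ne a^*$ keep a resource of value $K_i$, and delete everything else. The result is EF1 and has between $k$ and $2k$ resources, contradicting minimality. Thus $N<4k$.

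\medskip\noindent\textbf{Case 2: $K_1<2k^2$.}
Let $\mu_i$ be the maximum of $\frac12$ and the smallest positive value of a resource under $u_i$. Then $\mu_i\le K_i$. Define
\[
c_i:=K_i/\mu_i,\qquad T_0:=4k^3(4k)^{k^2}(5k)^k,\qquad T_i:=c_iT_{i-1}.
\]
Let $g\in[p]$ be the smallest index with $g=p$ or $K_{g+1}>T_g+1$, and let $T:=T_g$. For $i\le g$, we have $K_i\le T_{i-1}+1\le2T$ and $T_i\le2K_iT_{i-1}\le4T_{i-1}^2$. Hence $4T\le(4T_0)^{2^g}$, that is, $\log T=\Oh(2^kk^2\log k)$. If own values are bounded by $U$, then $c_i\le U$ because the original values are integers, and so $\log T=\Oh(k^2\log k+k\log U)$. Both claims of the theorem therefore follow from $N<192(50k^2\ln T)^kT^3$. Suppose that this inequality fails. Then Lemma~\ref{lem:sample} applies to each $B_j$ with $j\le g$ and provides numbers $\lambda_{j,s}$ and $v_{j,s}$.

\textbf{Choosing the scale.}
For each integer $q$ with $0\le q\le T/(4k^3)$, let $\phi_{j,s}(q)$ be the fractional part of $4k^3q\lambda_{j,s}$, and let $L_j(q):=\sum_sv_{j,s}\phi_{j,s}(q)\in[0,kK_j)$. Cut the range of each $\phi_{j,s}$ into $4k$ intervals of length $\frac1{4k}$. Cover the range of each $L_j$ by $\lceil4kc_j\rceil\le5kc_j$ intervals of length $\mu_j/4$. There are at most $(4k)^{k^2}\prod_{j\le g}5kc_j\le T/(4k^3)$ combinations of intervals, so two integers $q<q'$ have the same combination. Set
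\[
t:=4k^3(q'-q)\in[4k^3,T]\qquad\text{and}\qquad y_{j,s}:=\lfloor4k^3q'\lambda_{j,s}\rfloor-\lfloor4k^3q\lambda_{j,s}\rfloor.
\]
As $y_{j,s}-t\lambda_{j,s}=\phi_{j,s}(q)-\phi_{j,s}(q')$, Lemma~\ref{lem:sample} yields sets $S_j\subseteq B_j$ of size at most $t+1$ that satisfy \eqref{eq:other} and
\begin{equation}\label{eq:util}
u_j(S_j)\ge t-\tfrac1{16}+L_j(q)-L_j(q')\ge t-\tfrac1{16}-\tfrac{\mu_j}4.
\end{equation}
Let $a_j$ keep $S_j$ for $j\le g$ and one resource of value $K_j$ for $j>g$. Delete everything else.

\textbf{The result is EF1.}
Only the bundles $S_j$ with $j\le g$ can be envied up to one good. Let $i\ne j$. If $i>g$, then $a_i$ has utility $K_i>T+1>u_i^-(S_j)$. If $i\le g$, then let $M:=u_i^{\max}(S_j)$ and compare with \eqref{eq:util}:
\begin{itemize}
\item If $M=0$, then $u_i^-(S_j)=0$.
\item If $0<M<\mu_i$, then $\mu_i=\frac12$, and $u_i^-(S_j)\le(|S_j|-1)M\le\frac t2\le t-\frac3{16}\le u_i(S_i)$.
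\item If $M\ge\mu_i$, then $u_i^-(S_j)\le t+\frac1{16}-\frac{\mu_i}2\le t-\frac1{16}-\frac{\mu_i}4\le u_i(S_i)$, since $\mu_i\ge\frac12$.
\end{itemize}

Finally, \eqref{eq:util} and $\mu_1\le K_1<2k^2$ give $|S_1|\ge(4k^3-\frac1{16})/(2k^2)-\frac14\ge k$. In total, we keep at most $k(T+1)<N$ resources. This contradicts minimality.
\end{proof}

We can now answer the question of Boehmer et al. The welfare variant profits from the second bound, because a single valuable resource already is a solution.

\begin{theorem}\label{thm:xp}
For binary valuations and $k:=\max\{\kp,\lp,2\}$, \DG is solvable in $|\I|^{2^{\Oh(2^kk^2\log k)}}$ time and \DGW is solvable in $|\I|^{2^{\Oh(k^2\log k)}}$ time. In particular, \DGN is in XP for $\kp$ and \DGW is in XP for $\lp$.
\end{theorem}

\begin{proof}
Consider a solution. While it has more than $k$ resources and one of them is worth zero to its holder, delete that resource. By Observation~\ref{obs}, we still have a solution. If more than $k$ resources remain, then each is worth at least one to its holder, so every $k$-minimal sub-allocation is a solution as well. Hence every Yes-instance has a solution with at most $F$ resources, where $F\ge k$ is the bound from Theorem~\ref{thm:small}. We try all sets of at most $F$ resources.

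For \DGW, a resource worth at least $\lp$ to its holder forms a solution on its own. If there is none, then we can use the second bound of Theorem~\ref{thm:small} with $U=k$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section, we show that the degrees in Theorem~\ref{thm:xp} are essentially optimal. After setting up a common framework (Section~\ref{sub:clock}), we treat the number (Section~\ref{sub:number}) and the welfare (Section~\ref{sub:welfare}) of the remaining resources.

\subsection{Clocks and Guards}\label{sub:clock}

It suffices to build instances in which one agent must keep many identical resources. We can then encode a graph in these resources, as Boehmer et al.~\cite{BBHKL} did in their W[1]-hardness proof.

\begin{lemma}\label{lem:transfer}
Let $\I_0$ be a Yes-instance of \DGN or \DGW with an agent $a_0$ such that every agent values all resources of $\pi(a_0)$ equally. Let $h_0$ be the minimum number of resources that $a_0$ keeps in a solution. Given $\I_0$, $h_0$, and an instance $(G,h)$ of \IS with $h\le h_0$, one can compute in polynomial time an instance with the same $\kp$ and $\lp$ as $\I_0$ that is equivalent to $(G,h)$.
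\end{lemma}

\begin{proof}
We may assume that $G$ has at least $h$ vertices. Add $h_0-h$ isolated vertices to $G$, so that we now ask for an independent set of size $h_0$. Replace $\pi(a_0)$ by one copy of its resources per vertex. For each edge, add an \emph{edge agent} with an empty bundle that values the two endpoints as one and everything else as zero. No edge agent is envious up to one good if and only if $a_0$ keeps an independent set.

($\Rightarrow$) Take a solution of $\I_0$ in which $a_0$ keeps $h_0$ resources, and replace these by an independent set of size $h_0$.

($\Leftarrow$) In a solution, $a_0$ keeps an independent set. If it had fewer than $h_0$ vertices, then the same selection would give a solution of $\I_0$ in which $a_0$ keeps fewer than $h_0$ resources.
\end{proof}

Both constructions contain several \emph{clock agents}, each holding $D$ resources called \emph{ticks}. Every clock agent values every tick as one. The \emph{time} $t$ of an EF1 sub-allocation is the smallest number of ticks kept by a clock agent. By EF1, each clock agent has utility $t$ or $t+1$. Any clock agent will serve as $a_0$ in Lemma~\ref{lem:transfer}.

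Every other agent $b$ holds resources of several \emph{types}. Type $s$ has a \emph{frequency} $\lambda_s>0$, and $b$ initially holds $D\lambda_s$ resources of this type. In an EF1 sub-allocation with time $t$, we denote by $y_s$ the number of these resources that $b$ keeps and call $e_s:=y_s-t\lambda_s$ the \emph{error}. For a set $J$ of types, we write $\lambda(J)$, $y(J)$, and $e(J)$ for the corresponding sums. A clock agent \emph{guards $J$ with value $w$} if it values the resources with a type in $J$ as $w$ and the rest of $b$'s bundle as zero. In this case, EF1 implies
\begin{equation}\label{eq:guard}
y(J)\le1+(t+1)/w.
\end{equation}
If $w\le1/\lambda(J)$, then the guard does not envy $b$ initially. A clock agent guards at most one set per bundle. All values that we do not specify are zero.

\subsection{Number of Remaining Resources}\label{sub:number}

The idea is to force the time to be close to a multiple of a huge modulus. Two additional agents roughly square the modulus. As long as the time is small, they can keep only one resource each, so they raise $\kp$ by only two.

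\begin{theorem}\label{thm:number}
There is a constant $c>0$ such that, unless the ETH fails, \DGN with unary valuations cannot be solved in $f(\kp)\cdot|\I|^{2^{c\cdot2^{\kp/2}}}$ time for any computable $f$. Moreover, it is NP-hard even if $\kp=\Oh(\log\log m)$.
\end{theorem}

\begin{proof}
Let $M_i:=3^{2^i}$ and $T_i:=64M_i$, so that $T_0=192$ and $T_{i+1}=T_iM_i$. Fix $L\ge1$ and set $D:=T_L$. We create a clock agent $o_J$ for every non-empty $J\subseteq[64]$ and the following further agents:
\begin{itemize}
\item an agent $b$ with types $1,\dots,64$, each of frequency $1/T_0$;
\item for $0\le i<L$ and $\sigma\in\{-1,1\}$, an agent $b_{i,\sigma}$ with types $1,2,3$ of frequency $1/T_i+\sigma/T_{i+1}$ and types $4,5$ of frequency $1/T_i-\sigma/T_{i+1}$.
\end{itemize}
Consider one of these further agents, and let $\Lambda$ be the sum of its frequencies. So $\Lambda=\frac13$ for $b$ and $\Lambda\le6/T_i$ for $b_{i,\sigma}$. The agent values each of its own resources as $1/\Lambda$ and each tick as one. Each non-empty set $J$ of its types is guarded by $o_J$ with value $1/\lambda(J)$. We set $\kp:=10\cdot2^{64}+2L$.

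Initially, every agent has utility $D$ and values no bundle above $D$. There are more than $\kp$ resources, so the initial allocation is a solution.

Now consider any EF1 sub-allocation, with time $t$. Each further agent has utility at least $t-1$, as otherwise it envies the clock agents up to one good. Together with \eqref{eq:guard}, this shows that its errors satisfy
\begin{equation}\label{eq:err}
\textstyle\sum_se_s\ge-\Lambda\qquad\text{and}\qquad e(J)\le1+\Lambda\quad\text{for all }J.
\end{equation}

\textbf{Step 1: The time is close to a multiple of $T_0$.}
By \eqref{eq:err}, the positive errors of $b$ sum to at most $\frac43$ and its negative errors sum to at least $-\frac53$. So some type has $|e_s|\le\frac3{64}$, that is, $|t-192y_s|\le9$. We can thus write $t=t'+\rho$, where $t'\ge0$ is a multiple of $T_0$ and $|\rho|\le9$.

\textbf{Step 2: If $T_i$ divides $t'$ and $i<L$, then $T_{i+1}$ divides $t'$.}
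Suppose that $t'=qT_i$ and that $M_i$ does not divide $q$. Choose $\sigma$ such that the fractional part $x$ of $\sigma q/M_i$ lies in $(0,\frac12]$. For the agent $b_{i,\sigma}$, let $e'_s:=y_s-t'\lambda_s=e_s+\rho\lambda_s$. By \eqref{eq:err}, we have $\sum_se'_s\ge-10\Lambda$ and $e'(J)\le1+10\Lambda$ for all $J$. All $e'_s$ are multiples of $1/M_i$, because $t'\lambda_s=q\pm\sigma q/M_i$. Since $10\Lambda\le60/T_i<1/M_i$, we conclude that
\[
\textstyle\sum_se'_s\ge0\qquad\text{and}\qquad e'(J)\le1\quad\text{for all }J.
\]
Write $e'_s=z_s-x$ for $s\le3$ and $e'_s=z_s+x$ for $s\ge4$, with integers $z_s$. The first inequality gives $\sum_sz_s\ge1$, and the second gives $z_4,z_5\le0$. With $\zeta:=-z_4-z_5\ge0$, we get $z_1+z_2+z_3\ge1+\zeta$. Hence the positive numbers among $e'_1,e'_2,e'_3$ sum to at least $(1+\zeta)(1-x)$. Moreover, at least $2-\zeta$ of the numbers $e'_4,e'_5$ equal $x$. So the sum of all positive $e'_s$ is at least $1+x$ if $\zeta=0$, at least $2-x$ if $\zeta=1$, and at least $3(1-x)$ if $\zeta\ge2$. In each case it exceeds one, a contradiction.

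\textbf{Step 3: Every solution has time at least $T_L-9$.}
By Steps 1 and 2, either $t\ge T_L-9$ or $t\le9$. In the latter case, each clock agent keeps at most ten resources. By \eqref{eq:guard}, each further agent keeps at most $1+10\Lambda$ resources, that is, at most four for $b$ and at most one for $b_{i,\sigma}$. The total is at most $10(2^{64}-1)+4+2L<\kp$.

\textbf{The reduction.}
For the bundle of $b_{i,\sigma}$, each value $1/\lambda(J)$ is a fraction with numerator $T_{i+1}$ and denominator at most $6M_i$. For the bundle of $b$, the denominators are at most $64$. Each agent uses at most one fraction per bundle, so we can make its valuation integral by multiplying it by a number that is at most $64\prod_{i<L}(6M_i)^2=T_L^{\Oh(1)}$. The resulting instance $\I_0$ has unary size $T_L^{\Oh(1)}$. We can also compute the number $h_0\ge T_L-9$ from Lemma~\ref{lem:transfer} in $T_L^{\Oh(1)}$ time: there are constantly many clock agents, and once their numbers of ticks are fixed, the largest admissible bundle of each further agent can be found separately by enumerating at most $64$ numbers $y_s$.

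Given an instance $(G,h)$ of \IS with $h\ge2$, choose the smallest $L$ with $T_L-9\ge h$ and apply Lemma~\ref{lem:transfer}. As $T_L=\Oh(h^2)$, this takes polynomial time. As $m\ge T_L$, we have $\kp=\Oh(\log\log m)$. Finally, $2^{\kp/2}=\Oh(2^L)=\Oh(\log h)$, so $2^{c\cdot2^{\kp/2}}\le\sqrt h$ for a sufficiently small constant $c$. An algorithm as in the statement would thus solve \IS in $f'(h)\cdot|G|^{\Oh(\sqrt h)}$ time for a computable $f'$.
\end{proof}

Steps 1 to 3 do not depend on any complexity assumption. They show that there are $k$-minimal allocations with $2^{\Omega(2^{k/2})}$ resources. Together with Theorem~\ref{thm:small}, the largest $k$-minimal allocation has $2^{2^{\Theta(k)}}$ resources.

\subsection{Welfare of Remaining Resources}\label{sub:welfare}

The above construction needs agents with very valuable resources, which would make the welfare variant trivial. With bounded own values, we can still let one agent with $P$ types exclude a whole interval of times, whose endpoints differ by a factor of $P^{\Omega(P)}$. Its frequencies come from the following lemma.

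\begin{lemma}\label{lem:line}
There is a power of two $P_0\ge32$ such that for every $P\ge P_0$ there is a positive rational vector $\nu\in\mathbb{Q}^P$ with $\sum_s\nu_s=1$ and the following property. For all real $x\in[2P,P^{P/4}]$, the Euclidean distance of $x\nu$ from $\mathbb{Z}^P$ exceeds $16$. Such a vector is computable from $P$.
\end{lemma}

\begin{proof}
Draw $\nu_1,\dots,\nu_{P-1}$ independently and uniformly from $[\frac1{2P},\frac1P]$, and let $\nu_P>0$ complete the sum to one. For an integer $x\ge2P$ and $s<P$, the number $x\nu_s$ is uniform on an interval of length at least one, so its fractional part has density at most two. A ball of radius $17$ in dimension $P-1$ has volume at most $(17\sqrt{2\pi\mathrm{e}/(P-1)})^{P-1}$. Hence $x\nu$ is within distance $17$ of $\mathbb{Z}^P$ with probability at most $(34\sqrt{2\pi\mathrm{e}/(P-1)})^{P-1}$, which is less than $P^{-P/4}$ for large $P$. By the union bound, some $\nu$ has distance more than $17$ for all integers $x\in[2P,P^{P/4}]$. These are finitely many open conditions, so a rational such $\nu$ exists and can be found by search. Rounding a real $x$ down moves $x\nu$ by at most one.
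\end{proof}

We chain $P$ such agents so that their intervals overlap. Each agent passes the time on to the next one through an additional, rare type.

\begin{theorem}\label{thm:welfare}
There is a constant $c>0$ such that, unless the ETH fails, \DGW with unary valuations cannot be solved in $f(\lp)\cdot|\I|^{2^{c(\lp)^2\log\lp}}$ time for any computable $f$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The intervals.}
Let $P\ge P_0$ be a sufficiently large power of two, and let $X_1:=P_0^{P_0/4}$. For $i=1,\dots,P$, let $P_i$ be the largest power of two with $P_i\le P$ and $P_i^{P_i/4}\le X_i$, and define $Q_i$, $V_i$, and $X_{i+1}$ by
\[
Q_i:=P_i^{P_i/8},\qquad V_i:=\Bigl\lceil X_i+\frac{X_i}{Q_i}\Bigr\rceil,\qquad\frac2{X_{i+1}}=\frac1{X_i}-\frac1{V_i}.
\]
Inductively, $X_i\ge X_1$ and thus $P_i\ge P_0$. Therefore $16P_i\le Q_i$, $Q_i^2\le X_i$, and $X_i/Q_i\le V_i-X_i\le2X_i/Q_i$. It follows that
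\begin{equation}\label{eq:growth}
X_i\le V_i\le2X_i\qquad\text{and}\qquad Q_iV_i\le X_{i+1}\le2Q_iV_i\le X_i^2.
\end{equation}
If $P_i<P$, then $X_i<(2P_i)^{P_i/2}$, and so $X_{i+1}<(4P_i)^{P_i}$. Thus $P_{i+1}\le2P_i$ always holds, and
\[
2P_{i+1}V_{i+1}\le8P_iX_{i+1}\le16P_iQ_iV_i\le Q_i^2V_i.
\]
Hence the intervals $I_i:=[2P_iV_i,Q_i^2V_i]$ for $i\in[P]$ together cover $[2P_0V_1,X_{P+1}]$.

As long as $P_i<P$, we have $X_i<P^{P/4}$ and $X_i<(2P_i)^{P_i/2}\le Q_i^8$. The latter gives $X_{i+1}\ge X_i^{9/8}$, so there are only $\Oh(\log P)$ such indices $i$. For all other indices, $X_{i+1}\ge P^{P/8}X_i$. Thus $X_{P+1}\ge P^{P^2/16}$.

\textbf{Step 2: The instance.}
We create $2P$ clock agents and agents $b_0,\dots,b_P$. Each $b_i$ has a \emph{link type} $0$ of frequency $2/X_{i+1}$. Agent $b_0$ has no other type. It values its own resources as $X_1/2$ and each tick as one, and a clock agent guards its type with value $X_1/2$.

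For $i\ge1$, agent $b_i$ also has types $s\in[P_i]$ of frequency $\nu_s/V_i$, where $\nu$ is the vector from Lemma~\ref{lem:line} for $P_i$. So the frequencies of $b_i$ sum to $1/X_i$. It values its own resources as two and the link resources of $b_{i-1}$ as one. Let $H_i$ be Sylvester's Hadamard matrix of order $P_i$. It has entries $\pm1$, its rows are orthogonal, and its first row is all ones. We guard the following $2P_i$ sets $J$ of types of $b_i$, each with value $\lfloor1/\lambda(J)\rfloor$: the sets $\{0\}$ and $[P_i]$ and, for each row of $H_i$ but the first, the set of its positive positions and the set of its negative positions. All these sets satisfy $\lambda(J)\le1/V_i$.

Consider an EF1 sub-allocation whose time is less than the absolute constant $2P_0V_1$. By \eqref{eq:guard}, each of the $3P+1$ agents has utility bounded by an absolute constant. So the welfare is less than $\gamma P$ for an absolute integer constant $\gamma$. We set $\lp:=\gamma P$ and choose $D\ge\lp$ such that $D\lambda_s$ is an integer for all types. The initial allocation is envy-free and has welfare at least $D$, so it is a solution.

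\textbf{Step 3: No EF1 sub-allocation has its time in an interval $I_i$.}
Consider an EF1 sub-allocation with time $t$. We first show by induction that each $b_i$ keeps at least $2t/X_{i+1}-6$ link resources. For $b_0$, this holds because its utility is at least $t-1$. For $i\ge1$, agent $b_i$ does not envy $b_{i-1}$ up to one good, so it has utility at least $2t/X_i-7$. Its errors thus satisfy
\begin{equation}\label{eq:total}
e_0+e([P_i])\ge-\tfrac72.
\end{equation}
The set $[P_i]$ is guarded with value exactly $V_i=1/\lambda([P_i])$, so \eqref{eq:guard} gives $e([P_i])\le2$. Hence $e_0\ge-6$, which completes the induction.

Now suppose that $t\in I_i$. Then $t\le V_i^2$. Let $J$ be a guarded set of $b_i$, and let $\lambda:=\lambda(J)\le1/V_i\le\frac14$. We have $1/\lfloor1/\lambda\rfloor\le\lambda/(1-\lambda)\le\lambda+2\lambda^2$, so \eqref{eq:guard} gives
\[
e(J)\le1+\lambda+2(t+1)\lambda^2\le4.
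\]
In particular $e_0\le4$, and \eqref{eq:total} yields $|e([P_i])|\le8$. For a row of $H_i$ other than the first, with positive positions $J^+$ and negative positions $J^-$, we obtain $e(J^+)-e(J^-)=2e(J^+)-e([P_i])\le16$. The same holds with $J^+$ and $J^-$ exchanged. So for $\mathbf{e}:=(e_1,\dots,e_{P_i})$, all entries of $H_i\mathbf{e}$ have absolute value at most $16$, and $\|\mathbf{e}\|_2=\|H_i\mathbf{e}\|_2/\sqrt{P_i}\le16$. This means that $(t/V_i)\nu$ is within distance $16$ of an integer vector. As $t/V_i\in[2P_i,P_i^{P_i/4}]$, this contradicts Lemma~\ref{lem:line}.

\textbf{The reduction.}
By the three steps, every solution has time greater than $P^{P^2/16}$. Given an instance $(G,h)$ of \IS with $h\ge2$, choose the smallest admissible $P$ with $P^{P^2/16}\ge h$. Build the above instance and compute $h_0\ge h$ by exhaustive search, in time depending only on $h$. Then apply Lemma~\ref{lem:transfer}. By the choice of $P$, we have $(\lp)^2\log\lp=\Oh(\log h)$, so $2^{c(\lp)^2\log\lp}\le\sqrt h$ for a sufficiently small constant $c$. An algorithm as in the statement would again solve \IS in $f'(h)\cdot|G|^{\Oh(\sqrt h)}$ time.
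\end{proof}

In this construction, every resource is worth between one and $X_1/2$ to its holder. Hence the second bound of Theorem~\ref{thm:small} is also tight, up to the constant in the exponent, for every constant $U\ge X_1/2$.

\section{Number of Agents}\label{sec:agents}

Lastly, we combine our parameters with the number $n$ of agents, which separates the two variants once more. For the welfare variant, small solutions let us truncate the valuations.

\begin{proposition}\label{pr:fpt}
For binary valuations, \DGW is fixed-parameter tractable with respect to $n+\lp$.
\end{proposition}

\begin{proof}
As in the proof of Theorem~\ref{thm:xp}, we may assume that every resource is worth less than $\lp$ to its holder, and it suffices to consider sub-allocations with at most $F$ resources, where $F$ depends only on $\lp$. In these, every utility is less than $Z:=\lp F$. Replace each value above $Z$ by $Z$. If $a$ values at most one resource of a set $S$ above $Z$, then $u_a^-(S)$ does not change. Otherwise, $u_a^-(S)$ is at least $Z$ both before and after. So the solutions with at most $F$ resources stay the same. Resources with the same holder and the same values are interchangeable, which leaves at most $n(Z+1)^n$ kinds of resources. We try all multisets of at most $F$ kinds.
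\end{proof}

For the number variant, we adapt the reduction from MRSS that Boehmer et al.~\cite{BBHKL} used for the number of deleted resources.

\begin{proposition}\label{pr:hard}
For unary valuations, \DGN is W[1]-hard with respect to $n+\kp$.
\end{proposition}

\begin{proof}
Take an instance of MRSS. We may assume that $1\le h\le\nu$ and ask for exactly $h$ vectors. Let $Z$ be the largest entry of $s_1,\dots,s_\nu,\tau$. An agent $a^*$ holds resources $r_0,r_1,\dots,r_\nu$, and agents $a_0,\dots,a_\delta$ hold one resource each. Agent $a_0$ values its own resource as $h-1$ and each of $r_1,\dots,r_\nu$ as one. For $j\in[\delta]$, agent $a_j$ values its own resource as $hZ-\tau[j]$, resource $r_0$ as $Z$, and $r_i$ as $Z-s_i[j]$ for $i\in[\nu]$. All other values are zero. We set $\kp:=\delta+h+2$.

Because of $a_0$, an EF1 sub-allocation keeps at most $h$ of the resources $r_1,\dots,r_\nu$. So a solution must keep exactly $h$ of them, say those with indices in $Y$, together with all $\delta+2$ other resources. In such a sub-allocation, $a_0$ is not envious up to one good. For $j\in[\delta]$, agent $a_j$ is not envious up to one good if and only if $\sum_{i\in Y}(Z-s_i[j])\le hZ-\tau[j]$, that is, $\sum_{i\in Y}s_i[j]\ge\tau[j]$. Hence the two instances are equivalent.
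\end{proof}

\section{Conclusion}

We showed that reaching EF1 by donating goods is polynomial-time solvable whenever the required number or welfare of the remaining resources is constant. Under the ETH, the degree of the polynomial is doubly exponential in the number and singly exponential in the welfare. One gap remains. If the largest $k$-minimal allocation has $2^{2^{\alpha(k)}}$ resources, then we know that $k/2-\Oh(1)\le\alpha(k)\le k+\Oh(\log k)$, but we have not determined the constant factor in $\alpha(k)$. We also made no attempt to optimize the constants in our constructions, and it would be useful to know the size of $k$-minimal allocations for small $k$. Finally, Theorem~\ref{thm:small} gives the degree $2^{\Oh(k^2\log k)}$ for 0/1-valuations, and we do not know whether a polynomial in $k$ suffices there.

\end{document}
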